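\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ibr}{\mathrm{IBr}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title[State transfer on arbitrary finite groups]{State transfer in oriented Cayley graphs on arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
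\begin{abstract}
We prove that multiple state transfer in an oriented normal Cayley graph involves at most four vertices, whatever the underlying finite group. Six vertices can occur in a nonnormal Cayley graph, even within a Bose-Mesner algebra. We determine all finite groups that have a connected oriented normal Cayley graph with transfer on a set of size 3, and we solve the same problem for transfer to an element of order 2 or 4 up to an elementary abelian direct factor.
\end{abstract}
\maketitle

\section{Introduction}
All graphs and groups in this paper are finite. An oriented graph $X$ is obtained from a simple graph by giving each edge one direction. Its adjacency matrix $A$ has $A_{a,b}=1$ and $A_{b,a}=-1$ for every arc $(a,b)$, and zeros elsewhere. The quantum walk on $X$, introduced in \cite{Cameron}, has the real orthogonal transition matrices $U(\tau)=e^{\tau A}$. Identifying vertices with standard basis vectors, we say that there is {\it perfect state transfer (PST)} from $a$ to $b$ at time $\tau$ if $U(\tau)a=\pm b$, and that $X$ {\it admits PST} if this happens for some $a\neq b$. Put
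\[
\cS_a=\{b\in V(X)\ :\ U(\tau)a=\pm b\text{ for some }\tau>0\}.
\]
If $|\cS_a|\geq 3$, then $X$ has {\it multiple state transfer (MST)} on $\cS_a$. Examples with three and four vertices appear in \cite{Acuaviva,GL,GZ}.

Chan, Pantangi, Razafimahatratra and Sin \cite[Corollary~2.3]{CPRS} proved that if $X$ admits PST and $A$ lies in the Bose-Mesner algebra of an association scheme, then $|\cS_a|\in\{2,3,4,6\}$. This applies to oriented normal Cayley graphs. For such graphs on {\it solvable} groups they excluded the value $6$ \cite[Theorem~4.1]{CPRS}, and they left the nonsolvable case open. Song \cite{Song} has since shown that every size occurs in oriented graphs when no symmetry is required. For abelian groups, Jiang, Liu and Wang \cite{JLW} found the quadratic fields that can contain the eigenvalues, and determined which groups have a connected oriented Cayley graph with PST. They ask whether a Cayley graph on a nonabelian group can have MST on more than four vertices.

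We first settle the question of size 6, both for normal Cayley graphs and for Bose-Mesner algebras. We then ask which groups realize the sizes that remain. The sections are arranged as follows.

In \S~\ref{sec:Cayley} we restate the known spectral conditions for PST in the group ring.

In \S~\ref{sec:all} we remove the solvability hypothesis: every oriented normal Cayley graph admitting PST has $|\cS_a|\in\{2,3,4\}$ (Theorem~\ref{thm:main}). The same theorem extends the restriction on eigenvalues in \cite{JLW} from abelian groups to all groups. The proof uses Brauer characters, and does not use the classification of finite simple groups.

In \S~\ref{sec:six} we construct a nonnormal oriented Cayley graph on $Q_8\times\Z_3^3$ that has MST on a set of size 6 and lies in a Bose-Mesner algebra (Theorem~\ref{thm:six}). So \cite[Corollary~2.3]{CPRS} is sharp. The answer to the question in \cite{JLW} is no for normal Cayley graphs, and yes in general.

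In \S~\ref{sec:three} we prove that a group $G$ with a central element $z$ of order $3$ has a connected oriented normal Cayley graph with MST on $\langle z\rangle$ if and only if $|G|=3$ or $9$ divides $|G|$ (Theorem~\ref{thm:three}). This covers all the groups with MST of size 3 in \cite{CPRS}, including $3.A_6$ and $3.J_3$, which were treated there by computer.

In \S~\ref{sec:even} we consider central elements of order $2$ and $4$. We show that character fields are the only obstruction to PST, once $G$ may be replaced by $G\times\Z_2^r$ (Theorem~\ref{thm:even}). A group of order $256$ shows that this extra factor cannot be dropped. We do not obtain an exact criterion for $G$ itself in these two cases.

\section{Oriented normal Cayley graphs}\label{sec:Cayley}
Let $G$ be a group with identity $e$. We write elements of a group ring as $\gamma=\sum_g\gamma(g)g$, with support $\supp\gamma$ and augmentation $\aug\gamma=\sum_g\gamma(g)$. The sum of the elements of $S\subset G$ is $\widehat S$, and $\zeta_m=e^{2\pi i/m}$.

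Call $\alpha\in\Z G$ {\it oriented} if $\alpha(g)\in\{0,\pm1\}$ and $\alpha(g^{-1})=-\alpha(g)$ for all $g$. Let $C=\{g:\alpha(g)=-1\}$, and let $X(\alpha)=\Cay(G,C)$ be the graph with arcs $(g,cg)$ for $g\in G$ and $c\in C$. Every oriented Cayley graph has this form, and its adjacency matrix is the matrix of left multiplication by $\alpha$. The graph is connected if and only if $\supp\alpha$ generates $G$. It is {\it normal} if $C$ is a union of conjugacy classes, that is, if $\alpha$ is central.

By vertex transitivity we need only consider PST from $e$. Since $\aug\alpha=0$, the element $\exp(\tau\alpha)$ has augmentation $1$. Hence PST occurs from $e$ to $z$ at time $\tau$ if and only if $\exp(\tau\alpha)=z$. For $\alpha\neq0$, the real numbers $\tau$ with $\exp(\tau\alpha)\in G$ form a proper closed subgroup of $\mathbb R$, which is cyclic. So if $X(\alpha)$ admits PST, then $\cS_e$ is a cyclic subgroup of $\langle\supp\alpha\rangle$, and it is central if $\alpha$ is.

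For $\chi\in\irr(G)$, let $\Q(\chi)$ be its field of values, $E_\chi$ its central primitive idempotent, and $\omega_\chi(\gamma)=\chi(\gamma)/\chi(e)$ its central character. A central element $\gamma$ equals $\sum_\chi\omega_\chi(\gamma)E_\chi$. Therefore a normal $X(\alpha)$ has PST from $e$ to $z\in Z(G)$ at time $\tau$ if and only if
\begin{equation}\label{eq:PST}
\exp\bigl(\tau\,\omega_\chi(\alpha)\bigr)=\omega_\chi(z)\qquad\text{for all }\chi\in\irr(G).
\end{equation}
This is the criterion of \cite[Theorem~3.3]{CPRS}. The next lemma is contained in \cite[Theorem~6.1]{GL} and the proofs of \cite[Corollaries~2.3 and 3.5]{CPRS}.

\begin{lemma}\label{lem:type}
Suppose that $X(\alpha)$ is normal and has PST from $e$ to $z\neq e$. There is a unique square-free integer $\Delta>0$ such that $\omega_\chi(\alpha)\in\Z\sqrt{-\Delta}$ for all $\chi\in\irr(G)$. Moreover,
\begin{enumerate}[(a)]
\item $\sqrt{-\Delta}\in\Q(\chi)$ whenever $z\notin\ker\chi$;
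\item $\zeta_m\in\Q(\sqrt{-\Delta})$, where $m$ is the order of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_\chi=\omega_\chi(\alpha)$. By \eqref{eq:PST}, each $\tau\theta_\chi$ lies in $2\pi i\Q$, so the nonzero $\theta_\chi$ have rational ratios. As $\sum_\chi\chi(e)^2\theta_\chi^2=\operatorname{tr}A^2$ is a negative integer, their squares are negative rationals. Thus all $\theta_\chi$ lie in $\Q\sqrt{-\Delta}$ for a unique square-free $\Delta>0$. Being algebraic integers, they lie in $\Z\sqrt{-\Delta}$.

If $z\notin\ker\chi$, then $\theta_\chi$ is a nonzero element of $\Q(\chi)$, which gives (a). If a Galois automorphism $\sigma$ fixes $\sqrt{-\Delta}$, then $\theta_{\sigma\chi}=\theta_\chi$, and so $\sigma$ fixes $\omega_\chi(z)$ by \eqref{eq:PST}. Choosing $\chi$ over a faithful character of $\langle z\rangle$ gives (b).
\end{proof}

We call $\Delta$ the {\it type} of the graph. Now let $\Delta\in\{1,2,3\}$ and $n=24|G|$. For $k$ prime to $n$, let $\sigma_k$ be the automorphism $\zeta_n\mapsto\zeta_n^k$ of $\Q(\zeta_n)$, and define $\eps(k)=\pm1$ by $\sigma_k(\sqrt{-\Delta})=\eps(k)\sqrt{-\Delta}$. With $g$ ranging over $G$ and $k$ over the integers prime to $n$, put
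\begin{align*}
R&=\{\gamma\in Z(\Z G)\ :\ \gamma(g^k)=\gamma(g)\text{ for all }g,k\},\\
M_\Delta&=\{\gamma\in Z(\Z G)\ :\ \gamma(g^k)=\eps(k)\gamma(g)\text{ for all }g,k\}.
\end{align*}
Since $\eps(-1)=-1$, a member of $M_\Delta$ with coefficients in $\{0,\pm1\}$ is oriented. The following is a standard Galois criterion; compare \cite{BM,GZ}.

\begin{lemma}\label{lem:galois}
Let $\gamma\in Z(\Z G)$. Then $\gamma\in R$ if and only if $\omega_\chi(\gamma)\in\Z$ for all $\chi$, and $\gamma\in M_\Delta$ if and only if $\omega_\chi(\gamma)\in\Z\sqrt{-\Delta}$ for all $\chi$.
\end{lemma}
\begin{proof}
The central element $\gamma^{(k)}=\sum_g\gamma(g)g^k$ satisfies $\omega_\chi(\gamma^{(k)})=\sigma_k(\omega_\chi(\gamma))$. So $\gamma^{(k)}=\gamma$ for all $k$ exactly when every $\omega_\chi(\gamma)$ lies in $\Q$. Likewise $\gamma^{(k)}=\eps(k)\gamma$ for all $k$ exactly when every $\omega_\chi(\gamma)$ lies in $\Q\sqrt{-\Delta}$. The $\omega_\chi(\gamma)$ are algebraic integers, and the lemma follows.
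\end{proof}

\section{Oriented normal Cayley graphs on arbitrary finite groups}\label{sec:all}
The proof for solvable groups in \cite{CPRS} produces two characters whose fields meet in $\Q$. We need only one character, lying over the sign character of a central involution, whose field is unramified at a given odd prime. Its existence is a case of the classical fact that, for odd $p$, every $p$-block contains a $p$-rational character. We include a direct proof, which is the usual application of Brauer's permutation lemma to generalized decomposition numbers (cf.\ \cite[Chapter~IV, \S~6]{Feit}). It uses the fact that the set $\ibr(H)$ of irreducible $p$-Brauer characters of a group $H$ is a basis for the class functions on the $p$-regular elements of $H$ \cite[Chapter~2]{Navarro}.

\begin{lemma}\label{lem:prational}
Let $t$ be a central involution of $G$, let $p$ be an odd prime, and write $|G|=p^ar$ with $p\nmid r$. Then some $\chi\in\irr(G)$ satisfies $\chi(t)=-\chi(e)$ and $\Q(\chi)\subset\Q(\zeta_r)$.
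\end{lemma}
\begin{proof}
Choose a primitive root $k$ modulo $p^a$ with $k\equiv1\pmod r$. Then $k$ is odd, and $\zeta_{|G|}\mapsto\zeta_{|G|}^k$ generates the Galois group of $\Q(\zeta_{|G|})$ over $\Q(\zeta_r)$. Let $V$ be the space of class functions $f$ on $G$ with $f(tg)=-f(g)$ for all $g$. Define an invertible operator $T$ on $V$ by $(Tf)(g)=f(g^k)$.

The irreducible characters with $\chi(t)=-\chi(e)$ form a basis of $V$ which $T$ permutes. So $\operatorname{tr}T$ is the number of these characters with $\Q(\chi)\subset\Q(\zeta_r)$. We show that the trace is positive by using a second basis.

Let $u$ be a $p$-element. The element $t$ is $p$-regular and central in $C_G(u)$, so it acts as $\pm1$ in each irreducible representation of $C_G(u)$ in characteristic $p$. Thus each $\varphi\in\ibr(C_G(u))$ satisfies $\varphi(ts)=\pm\varphi(s)$, with a sign independent of $s$. Call $\varphi$ {\it odd} if the sign is $-1$. For odd $\varphi$, define a class function on $G$ by
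\[
f_{u,\varphi}(g)=\begin{cases}
\varphi(s)&\text{if $g$ is conjugate to $us$, with $s\in C_G(u)$ $p$-regular,}\\
0&\text{if the $p$-part of $g$ is not conjugate to $u$.}
\end{cases}
\]
Two such elements $us$ and $us'$ are conjugate in $G$ if and only if $s$ and $s'$ are conjugate in $C_G(u)$. Hence $f_{u,\varphi}$ is well defined, and for fixed $u$ these functions are a basis for the members of $V$ supported on elements with $p$-part conjugate to $u$. Conjugating the pair $(u,\varphi)$ does not change $f_{u,\varphi}$. So the set $\mathcal B$ of all the functions $f_{u,\varphi}$ is a basis of $V$.

Let $kl\equiv1\pmod{|G|}$. We have $C_G(u^l)=C_G(u)$, and $s^k=s$ for every $p$-regular $s$. It follows that $Tf_{u,\varphi}=f_{u^l,\varphi}$. Thus $T$ permutes $\mathcal B$ and fixes every $f_{e,\varphi}$. Some $\varphi\in\ibr(G)$ is odd, because $\ibr(G)$ separates the $p$-regular classes $\{e\}$ and $\{t\}$. Hence $\operatorname{tr}T\geq1$.
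\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be any finite group, and let $X$ be an oriented normal Cayley graph on $G$ that admits PST and has type $\Delta$. Then $\cS_e$ is a cyclic subgroup of $Z(G)$, and
\[
(|\cS_e|,\Delta)\in\{(2,1),\ (2,2),\ (3,3),\ (4,1)\}.
\]
In particular, $X$ does not have MST on a set of size 6.
\end{theorem}
\begin{proof}
Let $\cS_e=\langle z\rangle$ have order $m$. By Lemma~\ref{lem:type}(b), we have $m\in\{2,3,4,6\}$, with $\Delta=3$ if $3\mid m$ and $\Delta=1$ if $m=4$. It therefore suffices to show that $\Delta$ has no odd prime divisor when $m$ is even.

Suppose that $m$ is even and that an odd prime $p$ divides $\Delta$. Apply Lemma~\ref{lem:prational} to $t=z^{m/2}$. The resulting character $\chi$ has $z\notin\ker\chi$, so Lemma~\ref{lem:type}(a) gives $\sqrt{-\Delta}\in\Q(\chi)\subset\Q(\zeta_r)$. This is impossible, since $p$ ramifies in $\Q(\sqrt{-\Delta})$ but not in $\Q(\zeta_r)$.
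\end{proof}

\begin{remark}
For abelian $G$, this list is \cite[Corollary~2.9]{JLW}. All four pairs occur in cyclic groups $\langle x\rangle$. The element $x-x^{-1}$ gives $(3,3)$ in $\Z_3$ and $(2,1)$ in $\Z_4$. In $\Z_8$, the element $x+x^3-x^5-x^7$ gives $(2,2)$, and $x+x^2+x^5-x^3-x^6-x^7$ gives $(4,1)$.
\end{remark}

\section{Multiple state transfer on sets of size 6}\label{sec:six}
Theorem~\ref{thm:main} rests on the absence of $\sqrt{-3}$ from one central summand of $\Q G$. Outside the centre this obstruction can disappear, since $\mathbf i+\mathbf j+\mathbf k$ is a square root of $-3$ in the rational quaternions.

Let $Q_8=\langle\mathbf i,\mathbf j,\mathbf k\rangle$ be the quaternion group, with central involution $t$. Let $H=\langle z,y_1,y_2\rangle\cong\Z_3^3$ and $G=Q_8\times H$. In $\Z G$, put
\[
s=\mathbf i+\mathbf j+\mathbf k,\qquad \eta_1=y_1+y_1^{-1},\qquad\eta_2=y_2+y_2^{-1}.
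\]
Then
\begin{equation}\label{eq:s}
s^2=3t+(1+t)s,
\end{equation}
and the antiautomorphism $g\mapsto g^{-1}$ sends $s$ to $ts$. The elements $h$, $th$, $sh$ and $tsh$, for $h\in H$, are the sums over the parts of a partition of $G$. They are permuted by inversion, and by \eqref{eq:s} they span a commutative complex algebra $\mathcal M$. Their left multiplication matrices therefore form a (commutative) association scheme with Bose-Mesner algebra $\mathcal M$. Define
\begin{align*}
\delta&=(1-t)+(1+t)\bigl((1+s)\eta_1+(1-s)\eta_2\bigr),\\
\alpha&=(1-t)s(1+z+z^2)+(z-z^{-1})\delta.
\end{align*}

\begin{theorem}\label{thm:six}
The graph $X(\alpha)$ is a connected oriented Cayley graph on $Q_8\times\Z_3^3$ whose adjacency matrix lies in the Bose-Mesner algebra $\mathcal M$. It has PST from $e$ to $tz^{-1}$ at time $\pi/(6\sqrt3)$, and $\cS_e=\langle t,z\rangle$ has size 6.
\end{theorem}
\begin{proof}
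The element $\alpha$ is the sum of
\begin{gather*}
(1-t)s(1+z+z^2),\qquad (z-z^{-1})(1-t),\\
(z-z^{-1})(1+t)(1+s)\eta_1,\qquad(z-z^{-1})(1+t)(1-s)\eta_2.
\end{gather*}
These four terms have disjoint supports and coefficients in $\{0,\pm1\}$, and inversion negates each of them. So $\alpha$ is oriented. Its support contains $\mathbf i,\mathbf j,z,zy_1,zy_2$, so $X(\alpha)$ is connected.

The algebra $\mathcal M$ is commutative and closed under conjugate transposition, so its elements are separated by the algebra homomorphisms $\rho:\mathcal M\to\mathbb C$. Fix such a $\rho$, and write $\rho(z)=\zeta_3^j$ with $j\in\{0,\pm1\}$. Then $\rho(z-z^{-1})=j\sqrt{-3}$ and $\rho(\eta_1),\rho(\eta_2)\in\{2,-1\}$. Define $\kappa$ by $\rho(\alpha)=2\kappa\sqrt{-3}$.

\smallskip\noindent{\it Case 1:} $\rho(t)=1$. By \eqref{eq:s}, we have $\rho(s)\in\{3,-1\}$. Hence
\[
\tfrac12\rho(\delta)=(1+\rho(s))\rho(\eta_1)+(1-\rho(s))\rho(\eta_2)
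\]
is even and congruent to $-2$ modulo $3$. Thus $\kappa=\frac12j\rho(\delta)\equiv4j\pmod6$.

\smallskip\noindent{\it Case 2:} $\rho(t)=-1$. Now $\rho(s)=\pm\sqrt{-3}$ and $\rho(\delta)=2$. Thus $\kappa=j$ if $j\neq0$, and $\kappa=\pm3$ if $j=0$.

\smallskip
In both cases $\kappa$ is an integer with $(-1)^\kappa=\rho(t)$ and $\kappa\equiv j\pmod 3$. For $\tau=\pi/(6\sqrt3)$ we obtain
\[
\exp(\tau\rho(\alpha))=\zeta_6^\kappa=(-\zeta_3^{-1})^\kappa=\rho(tz^{-1}).
\]
Hence $\exp(\tau\alpha)=tz^{-1}$, an element of order $6$. Finally, $\cS_e$ is a cyclic subgroup of $G\cap\mathcal M=\langle t\rangle\times H$, which has exponent $6$. So $\cS_e=\langle tz^{-1}\rangle$.
\end{proof}

\begin{remark}
This graph has $216$ vertices and out-valency $43$. By Theorem~\ref{thm:main}, it is not isomorphic to a normal Cayley graph on any group. Thus normality cannot be omitted from that theorem, even for nilpotent groups.
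\end{remark}

\section{Multiple state transfer on sets of size 3}\label{sec:three}
If $z\in Z(G)$ has order $3$, then $X(z-z^{-1})$ is a disjoint union of oriented triangles, and it has MST on $\langle z\rangle$. The problem is to find a connected example. We shall add to $z-z^{-1}$ an element with large support whose eigenvalues are divisible by $3\sqrt{-3}$. Such elements come from the principal block. We work with an arbitrary prime $p$, since the case $p=2$ is used in \S~\ref{sec:even}.

Let $G^0$ be the set of $p$-regular elements of $G$. Let $B_0\subset\irr(G)$ be the principal $p$-block, and put $b_G=\sum_{\chi\in B_0}E_\chi$. A bar over an element of $\Z_{(p)}G$ denotes its image in $\F_pG$. We use the following standard facts \cite[Chapter~3]{Navarro}.
\begin{enumerate}[(B1)]
\item The $p$-blocks are the components of the graph on $\irr(G)$ in which $\chi$ and $\psi$ are joined when $\sum_{g\in G^0}\chi(g)\psi(g^{-1})\neq0$. Consequently $B_0$ is stable under Galois conjugation, and the span of $B_0$ is stable under multiplication by the indicator function of $G^0$.
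\item We have $b_G\in\Z_{(p)}G$, and $Z(\F_pG)\ov b_G$ is a local ring. Its maximal ideal, which is nilpotent, consists of its elements of augmentation $0$.
\item If $\chi\in B_0$, $\gamma\in Z(\Z_{(p)}G)$ and $\omega_\chi(\gamma)\in\Q$, then $\omega_\chi(\gamma)\equiv\aug\gamma\pmod p$.
\end{enumerate}
If $N\trianglelefteq G$, then $b_N$ is a central idempotent of $\Z_{(p)}G$ of augmentation $1$, so (B3) gives $b_Gb_N=b_G$. Define
\[
L=\{\delta\in R\ :\ \supp\delta\subset G^0,\ \delta b_G=\delta\}.
\]
If an integer-valued function $f$ is a rational combination of characters in $B_0$, then (B1) shows that
\begin{equation}\label{eq:L}
\sum_{g\in G^0}f(g)g\in L.
\end{equation}
In particular, $\widehat{G^0}\in L$.

\begin{lemma}\label{lem:block}
Let $\delta\in L$.
\begin{enumerate}[(a)]
\item If $p\mid\delta(e)$, then $\omega_\chi(\delta)\in p\Z$ for all $\chi\in\irr(G)$.
\item If $\ov\delta\neq0$ and $\supp\ov\delta$ lies in a normal subgroup $N$, then $\irr(G/N)\subset B_0$.
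\end{enumerate}
\end{lemma}
\begin{proof}
(a) We first claim that if $\gamma\in L$ and $p\mid\aug\gamma$, then $p\mid\gamma(e)$. By (B2), we have $\ov\gamma^{\,q}=0$ for some power $q$ of $p$. By the Frobenius congruence, $\ov\gamma^{\,q}\equiv\sum_g\ov\gamma(g)g^q$ modulo the span of the elements $gh-hg$. The coefficient of $e$ vanishes on this span, and $g^q\neq e$ for $g\in G^0\setminus\{e\}$. So $\ov\gamma(e)=0$, as claimed.

Apply the claim to $\gamma=|G^0|\delta-(\aug\delta)\widehat{G^0}$, which has augmentation $0$. It gives $\aug\delta\equiv|G^0|\delta(e)\equiv0\pmod p$. The numbers $\omega_\chi(\delta)$ are integers by Lemma~\ref{lem:galois}. They vanish for $\chi\notin B_0$, and they are divisible by $p$ for $\chi\in B_0$ by (B3).

(b) Write $\ov b_G=\sum_{x\in G/N}c_x$, where $c_x$ is supported on the coset $x$. Each $c_x$ commutes with $N$. Since $\ov\delta\in\F_pN$ and $\ov\delta\,\ov b_G=\ov\delta$, we have $\ov\delta c_x=0$ for every $x\neq N$.

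Suppose that $\aug c_x\neq0$ for some $x\neq N$. Then $w=c_x^{|G:N|}$ lies in $Z(\F_pN)$ and has nonzero augmentation. By (B2) applied to $N$, there is $w'\in Z(\F_pN)$ with $ww'=\ov b_N$. Hence
\[
\ov\delta=\ov\delta\,\ov b_G=\ov\delta\,\ov b_G\ov b_N=\ov\delta\,\ov b_N=\ov\delta ww'=0,
\]
a contradiction. So $\aug c_x=0$ for all $x\neq N$, and $\aug c_N=1$. The image of $1-b_G$ in $\Z_{(p)}[G/N]$ is therefore an idempotent divisible by $p$, and must be $0$. Thus $\omega_\chi(b_G)=1$ for every $\chi\in\irr(G/N)$.
\end{proof}

\begin{prop}\label{prop:generate}
Suppose that $p$ divides $|G|$ and that $G$ has no normal subgroup of index $p$. Then there is $\delta\in R$, supported on $G^0\setminus\{e\}$, such that $\supp\ov\delta$ generates $G$ and $\omega_\chi(\delta)\in p\Z$ for all $\chi\in\irr(G)$.
\end{prop}
\begin{proof}
The quotient $G/\langle G^0\rangle$ is a $p$-group, so $G^0$ generates $G$. Since $\widehat G/|G|\notin\Z_{(p)}G$, the block $B_0$ contains a nontrivial character. So the integer-valued character $\psi=\sum_{\chi\in B_0}\chi$ has a proper kernel, which cannot contain $G^0$. Apply \eqref{eq:L} to $\psi(e)-\psi$, and divide the result by the greatest common divisor of its coefficients. This gives $\delta_0\in L$ with $\delta_0(e)=0$ and $\ov\delta_0\neq0$.

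Let $N=\langle\supp\ov\delta_0\rangle$, a normal subgroup. By Lemma~\ref{lem:block}(b), the indicator function of $G\setminus N$ is a rational combination of characters in $B_0$. Hence, by \eqref{eq:L},
\[
\delta=\delta_0+\sum_{g\in G^0\setminus N}g\in L.
\]
The support of $\ov\delta$ is the union of $\supp\ov\delta_0$ and $G^0\setminus N$. It generates a subgroup containing $G^0$, and so it generates $G$. As $\delta(e)=0$, Lemma~\ref{lem:block}(a) completes the proof.
\end{proof}

\begin{theorem}\label{thm:three}
Let $G$ be a finite group and let $z\in Z(G)$ have order $3$. There is a connected oriented normal Cayley graph on $G$ with $\cS_e=\langle z\rangle$ if and only if $|G|=3$ or $9$ divides $|G|$. In that case the graph may be chosen to have PST from $e$ to $z$ at time $2\pi/(3\sqrt3)$.
\end{theorem}
\begin{proof}
Suppose that $X(\alpha)$ is such a graph and that $9\nmid|G|$. By the Schur-Zassenhaus theorem, $G=\langle z\rangle\times H$ with $3\nmid|H|$. By Lemmas~\ref{lem:type} and \ref{lem:galois}, we have $\alpha\in M_3$. Taking $k\equiv-1\pmod3$ and $k\equiv1\pmod{8|H|}$ gives $\alpha(z^{-j}h)=-\alpha(z^jh)$ for all $j$ and all $h\in H$. So $\alpha=(z-z^{-1})\gamma$, where $\gamma\in Z(\Z H)$ has coefficients in $\{0,\pm1\}$.

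For $\phi\in\irr(H)$, let $\chi$ be its extension to $G$ with $\omega_\chi(z)=\zeta_3$. Then $\omega_\chi(\alpha)=d_\phi\sqrt{-3}$, where $d_\phi=\omega_\phi(\gamma)$ is an integer. By \eqref{eq:PST}, the number $u=\exp(\tau\sqrt{-3})$ satisfies $u^{d_\phi}=\zeta_3$ for all $\phi$. Thus $u$ is a root of unity of order divisible by $3$, and all the $d_\phi$ are congruent modulo $3$ to one integer $d$. Now $\gamma-d=\sum_\phi(d_\phi-d)E_\phi$, and the coefficients of $|H|E_\phi$ are algebraic integers. As $3\nmid|H|$, it follows that $\gamma-d\in3\Z H$. Hence $\gamma(h)=0$ for $h\neq e$, and connectedness forces $|G|=3$.

For the converse, suppose that $|G|=3$ or $9\mid|G|$, and let $p=3$. We first find $\beta\in Z(\Z G)$ such that
\begin{equation}\label{eq:beta}
\langle z,\supp\ov\beta\rangle=G\qquad\text{and}\qquad\omega_\chi(\beta)\in3\Z\sqrt{-3}\quad\text{for all }\chi\in\irr(G).
\end{equation}
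If $|G|=3$, take $\beta=0$. Otherwise there are two cases.

\smallskip\noindent{\it Case 1:} $G$ has a normal subgroup $K$ of index $3$. Choose $y\notin K$ and put $\beta=(y-y^{-1})\widehat K$. This element is central, and its support $G\setminus K$ generates $G$. If $K\not\subset\ker\chi$, then $\omega_\chi(\beta)=0$. If $K\subset\ker\chi$, then $\omega_\chi(\beta)\in\{0,\pm|K|\sqrt{-3}\}$. Since $3$ divides $|K|$, \eqref{eq:beta} holds.

\smallskip\noindent{\it Case 2:} $G$ has no normal subgroup of index $3$. Put $\beta=(z-z^{-1})\delta$, with $\delta$ as in Proposition~\ref{prop:generate}. The elements of $zG^0$ and $z^{-1}G^0$ have different $3$-parts, so there is no cancellation and $z\supp\ov\delta\subset\supp\ov\beta$. Again \eqref{eq:beta} holds.

\smallskip
By Lemma~\ref{lem:galois}, we have $z-z^{-1}+\beta\in M_3$. Let $\alpha$ be obtained from this element by replacing each coefficient with its residue modulo $3$ in $\{0,\pm1\}$. This operation commutes with negation, so $\alpha\in M_3$ and $\alpha$ is oriented. Also $\alpha-(z-z^{-1}+\beta)\in3M_3$. If $\omega_\chi(z)=\zeta_3^j$ with $j\in\{0,\pm1\}$, then $\omega_\chi(z-z^{-1})=j\sqrt{-3}$, and therefore
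\[
\omega_\chi(\alpha)\in(j+3\Z)\sqrt{-3}.
\]
So \eqref{eq:PST} holds with $\tau=2\pi/(3\sqrt3)$, and $\cS_e=\langle z\rangle$ by Theorem~\ref{thm:main}. In particular $z\in\langle\supp\alpha\rangle$. The sets $\supp\alpha$ and $\supp\ov\beta$ agree outside $\langle z\rangle$, so $X(\alpha)$ is connected by \eqref{eq:beta}.
\end{proof}

\begin{cor}
\begin{enumerate}[(a)]
\item Suppose that $Z(G)$ has odd order. Then $G$ has a connected oriented normal Cayley graph admitting PST if and only if $G\cong\Z_3$, or $3\mid|Z(G)|$ and $9\mid|G|$.
\item Every perfect group whose centre has order divisible by $3$ has a connected oriented normal Cayley graph with MST on a set of size 3.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) combines Theorems~\ref{thm:main} and \ref{thm:three}. In (b) we have $9\mid|G|$, since otherwise $\Z_3$ would be a direct factor of $G$.
\end{proof}

\section{State transfer on sets of size 2 and 4}\label{sec:even}
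Lemma~\ref{lem:type}(a) is a form of the nonexistence criterion \cite[Corollary~3.5]{CPRS}. We now prove a converse, at the cost of an elementary abelian direct factor, which does not change the fields of character values. The idea is to solve the problem with integer weights and then remove the weights. This is also the strategy of \cite{Song}, where equitable partitions are used. Here we use subgroups, so that the result is a normal Cayley graph.

Let $\Delta\in\{1,2\}$. Call $g\in G$ {\it $\Delta$-admissible} if $\eps(k)=1$ for every $k$ prime to $n$ such that $g^k$ is conjugate to $g$. Equivalently, $\sqrt{-\Delta}$ lies in the field generated by the values $\chi(g)$, $\chi\in\irr(G)$. Members of $M_\Delta$ are supported on $\Delta$-admissible elements. Conversely, such an element $g$ defines a member of $M_\Delta$ with coefficient $\eps(k)$ on the conjugates of $g^k$, and $0$ elsewhere. In this way we obtain a $\Z$-basis $\{\beta_r\}$ of $M_\Delta$, consisting of oriented elements whose supports partition the set of $\Delta$-admissible elements.

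\begin{theorem}\label{thm:even}
Let $z\in Z(G)$ have order $m$, and let $(m,\Delta)$ be one of $(2,1)$, $(2,2)$, $(4,1)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\sqrt{-\Delta}\in\Q(\chi)$ for every $\chi\in\irr(G)$ with $z\notin\ker\chi$.
\item For some elementary abelian $2$-group $W$, there is an oriented normal Cayley graph of type $\Delta$ on $G\times W$ with PST from $e$ to $z$.
\end{enumerate}
When these hold, $W$ and the graph can be chosen so that the graph is connected if and only if $G$ is generated by its $\Delta$-admissible elements.
\end{theorem}
\begin{proof}
Assume (b). Lemma~\ref{lem:type}(a), applied to the characters $\chi\otimes1_W$, gives (a). If $gw$ is $\Delta$-admissible, with $g\in G$ and $w\in W$, then so is $g$, because $w^k=w$ for odd $k$. So if the graph is connected, the $\Delta$-admissible elements of $G$ generate $G$.

Now assume (a). We choose integers $j_\chi$ with
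\[
\omega_\chi(z)=\zeta_m^{j_\chi}\qquad\text{and}\qquad j_{\sigma_k\chi}=\eps(k)j_\chi\quad\text{for all }k.
\]
If $\omega_\chi(z)$ is $1$, $i$ or $-i$, let $j_\chi$ be $0$, $1$ or $-1$ respectively. In each Galois orbit of characters with $\omega_\chi(z)=-1$, pick one $\chi$ and put $j_{\sigma_k\chi}=\eps(k)m/2$. This is well defined by (a).

The coefficients of $\gamma=\sqrt{-\Delta}\sum_\chi j_\chi E_\chi$ are fixed by every $\sigma_k$, so they are rational. Choose a positive square integer $N$ with $N\gamma\in\Z G$. Let $2^v$ be the $2$-part of $N$, and put $q=2^vm$. The odd part of $N$ is $1$ modulo $4$, so $N\equiv2^v\pmod q$. By Lemma~\ref{lem:galois}, we can write $N\gamma=\sum_ra_r\beta_r$ with $a_r\in\Z$.

Choose $c_r\in\{1,\ldots,q\}$ with $c_r\equiv-a_r\pmod q$, and let $d=\max_rc_r$. Let $W=W_1\times\cdots\times W_d$, where each $W_l$ is elementary abelian of order $2q$. Define
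\[
\delta_r=\sum_{l=1}^{c_r}\bigl(\widehat{W_l}-1\bigr),\qquad\alpha=\sum_r\beta_r\delta_r.
\]
Each $\delta_r$ has coefficients in $\{0,1\}$, so $\alpha$ is an oriented central element of $\Z[G\times W]$. For $\mu\in\irr(W)$ we have $\mu(\widehat{W_l})\in\{0,2q\}$, and hence $\mu(\delta_r)\equiv a_r\pmod q$. Therefore
\[
\omega_{\chi\otimes\mu}(\alpha)\in\omega_\chi(N\gamma)+q\Z\sqrt{-\Delta}=(2^vj_\chi+q\Z)\sqrt{-\Delta}.
\]
So \eqref{eq:PST} holds with $\tau=2\pi/(q\sqrt\Delta)$, which proves (b).

Finally, take $r$ with $c_r=d$ and $g\in\supp\beta_r$. Then $gw\in\supp\alpha$ for every nonidentity element $w$ of every $W_l$. Since $|W_l|\geq4$, the quotients of these elements generate $W$. As every $\delta_r$ is nonzero, $\langle\supp\alpha\rangle$ then contains all $\Delta$-admissible elements of $G$. If these generate $G$, the graph is connected.
\end{proof}

The factor $W$ is needed even if connectedness is not required.

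\begin{prop}\label{prop:256}
There are a group $G$ of order $256$ and a central involution $z$ such that $\Q(\chi)=\Q(i)$ for all $\chi\in\irr(G)$ with $z\notin\ker\chi$, but no oriented normal Cayley graph on $G$ has PST from $e$ to $z$.
\end{prop}
\begin{proof}
Let $V=\F_2^5$, with standard basis $v_1,\ldots,v_5$, and let $Y=\F_2^3$. Define $P=(P_0,P_1,P_2):V\to Y$ by
\[
P_0=x_1x_2+x_3x_4+x_5^2,\qquad P_1=x_1x_5,\qquad P_2=(x_1+x_4)(x_2+x_3).
\]
Choose a bilinear map $B:V\times V\to Y$ with $B(v,v)=P(v)$. Let $G=V\times Y$, with product $(v,y)(v',y')=(v+v',y+y'+B(v,v'))$. Then $Y$ is central, squares are given by $P$, and commutators are given by the polarization of $P$. Let $z=(1,0,0)\in Y$.

The characters of $Y$ that are nontrivial on $z$ are $\mu_{ab}(y)=(-1)^{y_0+ay_1+by_2}$, for $a,b\in\F_2$. The corresponding quadratic forms $P_{ab}=P_0+aP_1+bP_2$ are
\begin{align*}
P_{00}&=x_1x_2+x_3x_4+x_5^2,& P_{10}&=x_1(x_2+x_5)+x_3x_4+x_5^2,\\
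P_{01}&=x_1x_3+x_2x_4+x_5^2,& P_{11}&=x_1(x_3+x_5)+x_2x_4+x_5^2.
\end{align*}
The polarization of $P_{ab}$ has radical $\{0,r_{ab}\}$, where
\[
r_{00}=r_{01}=v_5,\qquad r_{10}=v_2+v_5,\qquad r_{11}=v_3+v_5,
\]
and $P_{ab}(r_{ab})=1$. Let $\chi\in\irr(G)$ lie over $\mu_{ab}$. If $v\notin\{0,r_{ab}\}$, then $(v,y)$ is conjugate to some $(v,y+y')$ with $\mu_{ab}(y')=-1$, so $\chi(v,y)=0$. The element $(r_{ab},0)$ acts as a scalar with square $-1$, so $\chi(r_{ab},y)=\pm i\chi(e)\mu_{ab}(y)$, with a sign independent of $y$. Hence $\Q(\chi)=\Q(i)$.

Suppose that a normal $X(\alpha)$ has PST from $e$ to $z$. As $\alpha$ vanishes on $Y$, we have $\omega_\chi(\alpha)=\pm is_{ab}$, where
\[
s_{ab}=\sum_{y\in Y}\alpha(r_{ab},y)\mu_{ab}(y),\qquad|s_{ab}|\leq8.
\]
By \eqref{eq:PST}, each $\tau s_{ab}$ is an odd multiple of $\pi$. So the four integers $s_{ab}$ are nonzero and have the same $2$-adic valuation.

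Let $g=(r_{10},0)$. The characters of $Y$ that are trivial on $[g,G]$ form a group containing $\mu_{10}$ and no other $\mu_{ab}$. Half of this group is nontrivial on $z$, so it has order $2$, and $[g,G]=\ker\mu_{10}$. Thus $gY$ consists of two conjugacy classes of size $4$. They are inverse to each other, since $g^2\notin\ker\mu_{10}$. It follows that $s_{10}\in\{0,\pm8\}$, and hence $|s_{ab}|=8$ for all $a,b$. But then $y\mapsto\alpha(v_5,y)$ equals both $\pm\mu_{00}$ and $\pm\mu_{01}$, which is impossible.
\end{proof}

We finish with a family of groups for which no extra factor is needed.

\begin{theorem}\label{thm:perfect}
Suppose that $G$ has no subgroup of index $2$, and that $x\in Z(G)$ has order $4$ or $8$. Then $G$ has a connected oriented normal Cayley graph with $\cS_e=\langle x^2\rangle$.
\end{theorem}
\begin{proof}
Take $\delta$ from Proposition~\ref{prop:generate} with $p=2$, and replace its coefficients by their residues in $\{0,1\}$. This changes $\delta$ by a member of $2R$, so every $\omega_\chi(\delta)$ is still even. Then $1+\delta\in R$ is the sum of a generating set of elements of odd order, and every $\omega_\chi(1+\delta)$ is odd. Put
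\[
\alpha=\begin{cases}
(x-x^{-1})(1+\delta)&\text{if $x$ has order $4$,}\\
x^2-x^{-2}+(x-x^{-1})(1+x^4)(1+\delta)&\text{if $x$ has order $8$.}
\end{cases}
\]
Comparing $2$-parts shows that no terms overlap, so $\alpha$ is oriented. Its support contains $x$ and $x\supp\delta$, so $X(\alpha)$ is connected. Let $\xi=\omega_\chi(x)$. If $\xi=\pm1$, then $\omega_\chi(\alpha)=0$.

Suppose that $x$ has order $4$. If $\xi=\pm i$, then $\omega_\chi(\alpha)$ is an odd multiple of $2i$. So \eqref{eq:PST} holds with $z=x^2$ and $\tau=\pi/2$. If $\cS_e$ had a generator $w$ of order $4$, then $w^2=x^2$, and a character with $\omega_\chi(w)=-1$ would have $\xi=\pm1$ and $\omega_\chi(\alpha)=0$. This contradicts \eqref{eq:PST}, so $\cS_e=\langle x^2\rangle$ by Theorem~\ref{thm:main}.

Suppose that $x$ has order $8$. If $\xi=\pm i$, then $\omega_\chi(\alpha)$ is an odd multiple of $4i$. If $\xi^2=\pm i$, then $\omega_\chi(\alpha)=2\xi^2$. So \eqref{eq:PST} holds with $z=x^2$ and $\tau=\pi/4$, and Theorem~\ref{thm:main} again gives $\cS_e=\langle x^2\rangle$.
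\end{proof}

\begin{remark}
The nonsolvable examples of size 4 in \cite{CPRS} are wreath products. Theorem~\ref{thm:perfect} gives quasisimple ones, namely the groups $\mathrm{SL}_d(q)$ with $8\mid\gcd(d,q-1)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Acuaviva} A. Acuaviva, A. Chan, S. Eldridge, C. Godsil, M. How-Chun-Lun, C. Tamon, E. Wright and X. Zhang, \emph{State transfer in complex quantum walks}, arXiv:2301.01473.

\bibitem{BM} W. G. Bridges and R. A. Mena, \emph{Rational $G$-matrices with rational eigenvalues}, J. Combin. Theory Ser. A \textbf{32} (1982), 264--280.

\bibitem{Cameron} S. Cameron, S. Fehrenbach, L. Granger, O. Hennigh, S. Shrestha and C. Tamon, \emph{Universal state transfer on graphs}, Linear Algebra Appl. \textbf{455} (2014), 115--142.

\bibitem{CPRS} A. Chan, V. R. T. Pantangi, A. S. Razafimahatratra and P. Sin, \emph{Perfect and multiple state transfer in oriented Cayley graphs}, arXiv:2510.09873.

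\bibitem{Feit} W. Feit, \emph{The Representation Theory of Finite Groups}, North-Holland, 1982.

\bibitem{GL} C. Godsil and S. Lato, \emph{Perfect state transfer on oriented graphs}, Linear Algebra Appl. \textbf{604} (2020), 278--292.

\bibitem{GZ} C. Godsil and X. Zhang, \emph{Oriented or signed Cayley graphs with all eigenvalues integer multiples of $\sqrt{\Delta}$}, arXiv:2405.14140.

\bibitem{JLW} M. Jiang, X. Liu and J. Wang, \emph{Perfect state transfer in oriented abelian Cayley graphs}, arXiv:2612.14991.

\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

\bibitem{Song} X. Song, \emph{Perfect state transfer on mixed graphs: complete classes and transfer times}, arXiv:2610.08333.
\end{thebibliography}

\end{document}
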